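\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Resonance correlations and time delays in disordered wires with any number of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All correlation functions of resonances are calculated exactly for a semi-infinite disordered wire with $N$ channels, perfectly coupled to a lead. The number $N$ is arbitrary, and time-reversal symmetry is assumed to be broken when $N>1$. The resonances form a determinantal point process whose kernel is expressed through a Laguerre polynomial and a single integral. In particular, their cluster function survives in the long sample limit. Taking it into account gives the time delay correlation function $K(\omega)$ in closed form, with a crossover from $N\pi/2|\omega|$ to $1/4\omega^2$. For thick wires the kernel reduces to Bessel functions and covers the whole crossover from diffusion to localization.
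\end{abstract}

\maketitle

Disordered wires are among the few systems in which Anderson localization can be followed beyond perturbation theory. Here we study reflection from a long wire with $N$ propagating channels. We determine the joint statistics of its resonances and the resulting correlations of the time delay.

For chaotic cavities these questions are answered by random matrix theory \cite{FS}. When time-reversal symmetry is broken, all correlation functions of resonances are known and are determinants \cite{FK}. That description ignores localization, which produces a broad distribution of resonance widths.

Titov and Fyodorov \cite{TF} addressed the localized case for one channel. They related the width distribution to the time delay correlation function by neglecting correlations between different resonances. They evaluated both quantities approximately and fitted them by a power law with exponent $-1.25$. Later work established that the density of narrow resonances is inversely proportional to the width \cite{KS}. For one channel the mean density at all widths was found by Fyodorov and Meibohm \cite{FM}, and its finite-length cutoff by Fyodorov \cite{F1}. For thick wires the mean density was derived from the $\sigma$-model \cite{FST}, and a calculation at finite $N$ is announced in Ref.~\cite{F2}. Klopp \cite{Kl} proved that suitably rescaled narrow resonances of an Anderson chain become Poissonian. We know of no earlier calculation of the correlations between overlapping resonances of a localized wire.

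We describe the wire, occupying $x>0$, by the amplitudes $\psi=(\psi_+,\psi_-)$ of $N$ right-moving and $N$ left-moving waves:
\begin{equation}\label{model}
\frac{d\psi}{dx}=\Big(\frac{iz}{2}J+V(x)\Big)\psi,\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=\begin{pmatrix}0&Q\\Q^\dagger&0\end{pmatrix}.
\end{equation}
The entries of the $N\times N$ matrix $Q(x)$ are independent circular complex white noises of unit strength, understood in the Stratonovich sense. The unit of length $\xi$ is of the order of the localization length. The complex energy $z=\varepsilon+iy$ is counted from a reference energy in units of $\Delta_\xi=v_F/2\xi$, where $v_F$ is the velocity. Forward scattering is omitted, since it can be removed by an energy-independent unitary rotation of $\psi_\pm$ which preserves the law of $Q$.

For $N=1$, Eq.~(\ref{model}) is the semiclassical limit of the white-noise Schr\"odinger equation used in Refs.~\cite{TF,FM}. For $N>1$ it is the standard isotropic (DMPK) model of a wire with broken time-reversal symmetry \cite{Be}. We make no further approximation.

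The reflection matrix is defined by $\psi_-(0)=r(z)\psi_+(0)$. For a sample with a closed far end, the poles of $r$ are the mirror images of the zeros $z_j=\varepsilon_j+iy_j$ of
\[
h(z)=\det r(z),\qquad y>0 .
\]
We therefore call the $z_j$ resonances, and we let the sample length $L$ tend to infinity. Let $R_n(z_1,\dots,z_n)$ be the mean density of ordered $n$-tuples of different resonances with respect to $d^2z=d\varepsilon\,dy$. The cluster function is ${\cal Y}_2(z,z')=R_1(z)R_1(z')-R_2(z,z')$. Our main result is that \emph{for all $N$ and $n$}
\begin{equation}\label{main}
R_n(z_1,\dots,z_n)=\det\Big[\frac1\pi\sqrt{\ell(y_i)\ell(y_j)}\;{\cal K}(z_i,z_j)\Big]_{i,j=1}^n ,
\end{equation}
where
\begin{align}
{\cal K}(z,z')&=\int_0^\infty\!dt\,\kappa(t)\,e^{it(z-\bar z')},\qquad
\kappa(t)=\Big(\frac{t}{1+t}\Big)^N,\label{kernel}\\
\ell(y)&=L^{(1)}_{N-1}(-2y)=\sum_{k=1}^N\binom Nk\frac{(2y)^{k-1}}{(k-1)!}.\label{ell}
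\end{align}
In the normalization of Ref.~\cite{TF} the width distribution is $\rho(y)=2\pi R_1$. The cluster function is ${\cal Y}_2=\ell(y)\ell(y')|{\cal K}(z,z')|^2/\pi^2$, so it does not vanish in the thermodynamic limit.

The time delay, in units of $\Delta_\xi^{-1}$, is a sum of Lorentzians:
\begin{equation}\label{tau}
\tau(\varepsilon)=\sum_j\tau_\varepsilon(z_j),\qquad \tau_\varepsilon(z)=\frac{2\,{\rm Im}\,z}{|z-\varepsilon|^2}.
\end{equation}
In a semi-infinite wire its mean diverges logarithmically because of the narrow resonances. We keep the terms with $y_j>y_0$, form the connected average $\langle\tau(\omega)\tau(-\omega)\rangle_c$ at $\omega\ne0$, and then let $y_0\to0$. This defines
\begin{equation}\label{Kdef}
K(\omega)=\int_0^\infty\!dy\,\frac{y\,\rho(y)}{\omega^2+y^2}
-\int d^2z\,d^2z'\,\tau_\omega(z)\,\tau_{-\omega}(z')\,{\cal Y}_2(z,z').
\end{equation}
The first term alone is the relation used in Ref.~\cite{TF}. We will show that the full expression equals
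\begin{equation}\label{Kres}
K(\omega)=\frac{1-|c(2\omega)|^2}{4\omega^2},\qquad
c(\Omega)=N\int_0^\infty\!dt\,\frac{t^{N-1}e^{i\Omega t}}{(1+t)^{N+1}} .
\end{equation}

A qualitative picture helps to see where Eq.~(\ref{main}) comes from. At large $y$ the Born approximation applies, and the entries of $r(z)$ are independent Gaussian analytic functions. The zeros of the determinant of such a matrix are determinantal, as shown by Peres and Vir\'ag for $N=1$ \cite{PV} and by Krishnapur for all $N$ \cite{Kr}. Peres and Vir\'ag observed that forcing their function to vanish at $\zeta=\varepsilon+iy$ amounts to multiplying it by
\begin{equation}\label{b}
b_\zeta(z)=\frac{z-\zeta}{z-\bar\zeta}.
\end{equation}
At small $y$ multiple scattering makes $r$ far from Gaussian. Nevertheless this property persists for $h$: removing a resonance leaves a wire with the original disorder statistics, up to a simple weight. We first prove an invariance property of the ensemble, then derive the rule for removing a resonance, and finally solve that rule for $R_n$.

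We begin with the limit $L\to\infty$. Terminate the sample by $\psi_-(L)=r_0\psi_+(L)$, where $r_0$ is any contraction, $\|r_0\|\le1$. The flux $j=\psi^\dagger J\psi$ obeys $dj/dx=-y|\psi|^2$, and $j(L)\ge0$. Hence
\[
y\int_0^L|\psi|^2dx\le|\psi_+(0)|^2-|\psi_-(0)|^2 .
\]
Thus $\psi_+(0)$ determines the solution, and the reflection matrix $r_L(z)$ is a contraction analytic in $y>0$. Compare two terminations with the same unit vector $\psi_+(0)$. The flux of the difference $\delta\psi$ of the two solutions starts at $-|\delta\psi_-(0)|^2$ and decreases, so $|\delta\psi(x)|\ge|\delta\psi_-(0)|$ everywhere. This gives $L|\delta\psi_-(0)|^2\le4/y$. A longer sample is just another termination. Therefore, for every realization, $r_L$ has a limit $r$ independent of $r_0$, and
\begin{equation}\label{weyl}
\|r_L(z)-r(z)\|\le2\,(yL)^{-1/2}.
\end{equation}
We will see that $h\not\equiv0$ almost surely. By Hurwitz's theorem, the resonances of finite samples then converge to the zeros of $h$ locally in $y>0$. A real shift of $z$ only multiplies $Q(x)$ by a phase, so the law of $r$ is invariant under such shifts.

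It is convenient to identify $r$ with the subspace $\{(u,ru)\}\subset\mathbb C^{2N}$, a point of a compact Grassmann manifold. Contractions are the $N$-dimensional subspaces on which $j\ge0$. An invertible $2N\times2N$ matrix $M$ acts on subspaces, and we write this action as $M\cdot r$. Fix complex energies $a_1,\dots,a_n$ in the upper half-plane. For a smooth function $F$ of the subspaces $r_i=r(a_i)$ and a matrix function $M(z)$, put
\[
D_MF=\frac{d}{dt}F\big(e^{tM(a_1)}\cdot r_1,\dots,e^{tM(a_n)}\cdot r_n\big)\Big|_{t=0}.
\]
Write $V=\sum_\alpha T_\alpha f_\alpha(x)$. Here the $f_\alpha$ are independent real white noises of unit strength, and the $T_\alpha$ are a basis of the Hermitian block-off-diagonal matrices with $\tr T_\alpha T_\beta=\delta_{\alpha\beta}$. When slices are added to the wire at the contact, the $r_i$ diffuse with the generator
\begin{equation}\label{gen}
{\cal L}=-D_{izJ/2}+\frac12\sum_\alpha D_{T_\alpha}^2 .
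\end{equation}
The semi-infinite wire is stationary, so $\langle{\cal L}F\rangle=0$ for all smooth $F$. No other law on contractions has this property. Indeed, a diffusion driven by smooth vector fields on a compact manifold preserves smooth functions \cite{Ku}. The average of $e^{L{\cal L}}F$ over any such law is therefore independent of $L$, and by Eq.~(\ref{weyl}) this function converges uniformly on contractions to $\langle F\rangle$.

We now introduce a random transformation of $r$. Fix $\zeta=\varepsilon+iy$ with $y>0$, and an integer $0\le k\le N$. Draw a $2N\times k$ matrix $\Psi$ from the normalized measure proportional to
\begin{equation}\label{mu}
e^{-y\tr\Psi^\dagger\Psi}\,\delta(\Psi^\dagger J\Psi-1)\,d\Psi .
\end{equation}
Then $\Pi=\Psi\Psi^\dagger J$ is the $J$-orthogonal projector onto a $k$-dimensional subspace of positive flux. Define
\begin{equation}\label{B}
B_\Pi(z)=1+\Big(\frac1{b_\zeta(z)}-1\Big)\Pi=1+\frac{2iy}{z-\zeta}\,\Pi .
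\end{equation}
Since $|b_\zeta|<1$, this matrix never decreases the flux. Hence $B_\Pi(z)\cdot r(z)$ is again a contraction, and being bounded it is analytic at $z=\zeta$ as well. The invariance property is the following.

\emph{For every $\zeta$ and $k$, if $\Pi$ is independent of $r$, then the function $B_\Pi\cdot r$ has the same law as $r$.}

The matrix (\ref{B}) is the usual Darboux dressing factor \cite{ZS}. Invariance of a noise under such a map is an analogue of the Burke property of queues and integrable lattices \cite{OY}.

To prove the statement we may set $\varepsilon=0$ and take $a_i\ne\zeta$. Let $\tilde F=F(B_\Pi(a_1)\cdot r_1,\dots,B_\Pi(a_n)\cdot r_n)$, and let ${\cal T}F$ be the average of $\tilde F$ over $\Psi$. The derivatives of $\tilde F$ grow at most polynomially in $\Psi$. The Gaussian weight therefore makes ${\cal T}F$ smooth and permits integration by parts. It suffices to show that ${\cal TL}={\cal LT}$. For then $\langle{\cal TL}F\rangle=0$, so the law of $B_\Pi\cdot r$ satisfies the condition that characterizes the law of $r$.

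Denote by $D^{\rm out}_M\tilde F$ and $D^{\rm in}_M\tilde F$ the derivatives at $t=0$ obtained by replacing $B_\Pi$ with $e^{tM}B_\Pi$ and $B_\Pi e^{tM}$, respectively. Let $\partial_\alpha$ be the derivative along $\Psi\to e^{tT_\alpha}\Psi$. This flow preserves $\delta(\Psi^\dagger J\Psi-1)\,d\Psi$ and conjugates $B_\Pi$ by $e^{tT_\alpha}$. Thus $D^{\rm out}_{T_\alpha}=D^{\rm in}_{T_\alpha}+\partial_\alpha$, where the two terms commute, and
\begin{equation}\label{squares}
\big(D^{\rm out}_{T_\alpha}\big)^2-\big(D^{\rm in}_{T_\alpha}\big)^2
=\partial_\alpha\big(D^{\rm out}_{T_\alpha}+D^{\rm in}_{T_\alpha}\big).
\end{equation}
The matrix $C=[J,\Pi]=J\Psi\Psi^\dagger J-\Psi\Psi^\dagger$ is Hermitian and block-off-diagonal, so $C=\sum_\alpha T_\alpha\tr(T_\alpha C)$. Also $\partial_\alpha\tr\Psi^\dagger\Psi=-\tr(T_\alpha C)$. Integration by parts therefore replaces $\partial_\alpha$ in Eq.~(\ref{squares}) by $-y\tr(T_\alpha C)$. Adding the drift terms of Eq.~(\ref{gen}), we obtain
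\begin{equation}\label{comm}
({\cal TL}-{\cal LT})F=-\frac12\Big\langle\big(D^{\rm out}_{izJ+yC}-D^{\rm in}_{izJ-yC}\big)\tilde F\Big\rangle_\Psi .
\end{equation}
From $\Pi^2=\Pi$ we have $C\Pi+\Pi C=C$. With $B_\Pi=1+\beta\Pi$ and $\beta=2iy/(z-iy)$ this gives
\begin{equation}\label{lax}
(izJ+yC)B_\Pi-B_\Pi(izJ-yC)=(iz\beta+2y+y\beta)\,C=0 .
\end{equation}
The two derivatives in Eq.~(\ref{comm}) thus cancel, which proves the invariance.

We need the measure (\ref{mu}) in explicit coordinates. Split $\Psi$ into upper and lower $N\times k$ blocks $p$ and $q$. The constraint gives $p=U(1+q^\dagger q)^{1/2}$ with a uniformly distributed $N\times k$ isometry $U$. Integrating over $p$ leaves the weight $\det(1+q^\dagger q)^{N-k}e^{-2y\tr q^\dagger q}$ for $q$. The range of $\Pi$ is $\{(Uu,Au):u\in\mathbb C^k\}$, where $A=q(1+q^\dagger q)^{-1/2}$. Passing to singular values, one finds $dq=\det(1-A^\dagger A)^{-N-k}dA$. Hence $A$ is independent of $U$ and has the density $P(A)/Z_k$ on $\|A\|<1$, with
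\begin{align}
P(A)&=\det(1-A^\dagger A)^{-2N}\exp\big[-2y\tr A^\dagger A(1-A^\dagger A)^{-1}\big],\label{P}\\
Z_k&=\int dq\,\det(1+q^\dagger q)^{N-k}\,e^{-2y\tr q^\dagger q}.\nonumber
\end{align}
The essential point is that the form of $P$ does not depend on $k$. Clearly $Z_N=(\pi/2y)^{N^2}$. For $k=N-1$ we expand $\det(1+q^\dagger q)$ as the sum of the squared moduli of all minors of $q$. A minor of order $j$ has Gaussian mean square $j!\,(2y)^{-j}$, and there are $\binom Nj\binom{N-1}j$ of them. Comparing the sum with Eq.~(\ref{ell}), we get
\begin{equation}\label{ratio}
Z_{N-1}/Z_N=2y\,(N-1)!\,\pi^{-N}\ell(y).
\end{equation}

Take first $k=N$. At $z=\zeta$ the matrix $b_\zeta B_\Pi$ equals $\Pi$, whose kernel has negative flux. It therefore maps the subspace of any contraction onto the range of $\Pi$. So we may represent the reflection matrix as $r=B_\Pi\cdot\tilde r$, where $\Pi$ projects onto the subspace of $r(\zeta)$ and $\tilde r$ is a copy of $r$ independent of $r(\zeta)$. In particular $r(\zeta)$ has the density $P/Z_N$, which is the known Laguerre ensemble of an absorbing wire \cite{BPB}. Equivalently,
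\begin{equation}\label{lag}
|h(\zeta)|^2\ \text{ has the law of }\ \frac{\det X^\dagger X}{\det(2y+X^\dagger X)},
\end{equation}
where $X$ is an $N\times N$ matrix of independent standard complex Gaussian variables.

The mean of (\ref{lag}) is easy to find. The weight $\det X^\dagger X$ has mean $N!$ and converts the singular values of $X$ into those of a Gaussian matrix $X_1$ of size $(N+1)\times N$. Next,
\[
\frac1{\det(2y+X_1^\dagger X_1)}=\frac{2y}{\det(2y+X_1X_1^\dagger)}
=2y\int_{\mathbb C^{N+1}}\frac{d\phi}{\pi^{N+1}}\,e^{-2y|\phi|^2-|X_1^\dagger\phi|^2}.
\]
Averaging $e^{-|X_1^\dagger\phi|^2}$ over $X_1$ gives $(1+|\phi|^2)^{-N}$. With $t=|\phi|^2$ we arrive at
\begin{equation}\label{one}
\langle|h(\zeta)|^2\rangle=2y\,{\cal K}(\zeta,\zeta).
\end{equation}

We turn to the removal of a resonance. Let $Y(h)$ be a bounded functional, continuous under locally uniform convergence, and let $\varphi$ be a smooth function of compact support in the upper half-plane. The zeros, counted with multiplicity, obey $\sum_j\varphi(z_j)=(4\pi)^{-1}\int d^2\zeta\,\nabla^2\varphi\,\ln|h|^2$. By (\ref{lag}), the mean of $|\ln|h(\zeta)||$ is locally bounded. We may thus replace $|h|^2$ by $|h|^2+\sigma^2$ and let $\sigma\to0$ outside the average. Moving the Laplacian onto the logarithm gives
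\begin{equation}\label{KR}
\Big\langle Y(h)\sum_j\varphi(z_j)\Big\rangle
=\lim_{\sigma\to0}\int d^2\zeta\,\varphi(\zeta)\big\langle Y(h)\,|h'(\zeta)|^2\,\delta_\sigma(h(\zeta))\big\rangle ,
\end{equation}
where $\delta_\sigma(s)=\sigma^2/[\pi(|s|^2+\sigma^2)^2]$. At fixed $\zeta$ we use the representation $r=B_\Pi\cdot\tilde r$ with $k=N$. The average on the right becomes $\int dA\,\delta_\sigma(\det A)W(A)$. Here $A=r(\zeta)$, and $W(A)$ is $P(A)/Z_N$ times the average of $Y|h'(\zeta)|^2$ over $\tilde r$. This function is continuous and vanishes for $\|A\|\ge1$. Since $|h'(\zeta)|\le1/y$, it is bounded uniformly in $\zeta$ on the support of $\varphi$. For such a function
\begin{equation}\label{delta}
\lim_{\sigma\to0}\int dA\,\delta_\sigma(\det A)\,W(A)
=\frac{\pi^{N-1}}{(N-1)!}\Big\langle\int d\hat A\;W(\hat AU_v^\dagger)\Big\rangle_v .
\end{equation}
In this formula $v$ is a uniformly distributed unit vector, $U_v$ is an $N\times(N-1)$ isometry onto its orthogonal complement, and $\hat A$ is an $N\times(N-1)$ matrix.

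To derive Eq.~(\ref{delta}), let $A_1$ consist of the first $N-1$ columns of $A$. Write the last column as $A_1u+se$, where $e$ is a unit normal to the columns of $A_1$. Then $|\det A|^2=|s|^2\det A_1^\dagger A_1$, and the volume element of the last column is $\det(A_1^\dagger A_1)\,du\,d^2s$. The integral over $s$ cancels this determinant and leaves $\int dA_1\,du\,W(A_1,A_1u)$ in the limit. The convergence is dominated, also in $\zeta$, because $1/\det A_1^\dagger A_1$ is locally integrable for $N\times(N-1)$ matrices. The matrix $(A_1,A_1u)$ annihilates $v\propto(u,-1)$ and equals $\hat AU_v^\dagger$, with $dA_1=(1+|u|^2)^{-N}d\hat A$. Finally, $(1+|u|^2)^{-N}du$ is the uniform measure on the directions of $v$, of total mass $\pi^{N-1}/(N-1)!$.

For $A=\hat AU_v^\dagger$ the subspace of $A$ is the $J$-orthogonal sum of the line spanned by $(v,0)$ and the subspace $\{(U_vu,\hat Au)\}$. Accordingly $\Pi=\Pi_v+\hat\Pi$, and $B_\Pi=B_{\Pi_v}B_{\hat\Pi}$. The first factor multiplies a reflection matrix from the right by $1+(b_\zeta-1)vv^\dagger$. Hence
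\begin{equation}\label{fact}
h=b_\zeta\hat h,\qquad \hat h=\det(B_{\hat\Pi}\cdot\tilde r),\qquad |h'(\zeta)|=|\hat h(\zeta)|/2y .
\end{equation}
Moreover $P(\hat AU_v^\dagger)=P(\hat A)$. In Eq.~(\ref{delta}) the projector $\hat\Pi$ is therefore distributed exactly according to (\ref{mu}) with $k=N-1$, and the total weight is $Z_{N-1}/Z_N$. By the invariance property at this value of $k$, the function $\hat h$ has the law of $h$. Using Eq.~(\ref{ratio}), we find that the average in Eq.~(\ref{KR}) tends to $\ell(y)\langle|h(\zeta)|^2Y(b_\zeta h)\rangle/2\pi y$.

Products $\varphi(\zeta)Y(h)$ determine a measure on the pairs $(\zeta,h)$. We have thus proved the removal rule: \emph{for every non-negative measurable $\Phi$,}
\begin{equation}\label{palm}
\Big\langle\sum_j\Phi\big(z_j,h/b_{z_j}\big)\Big\rangle
=\int\frac{d\mu(\zeta)}{2y}\,\big\langle|h(\zeta)|^2\,\Phi(\zeta,h)\big\rangle ,\qquad
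d\mu=\frac{\ell(y)}{\pi}\,d^2\zeta .
\end{equation}
Applying it $n$ times produces the factor $\prod_i(2y_i)^{-1}\prod_{i<j}|b_{\zeta_i}(\zeta_j)|^2$. This is the Cauchy determinant of the kernel
\[
S(z,z')=\frac{i}{z-\bar z'}=\int_0^\infty dt\,e^{it(z-\bar z')} .
\]
For the sum over ordered $n$-tuples of different zeros we obtain
\begin{equation}\label{palmn}
\Big\langle\sum_{j_1,\dots,j_n}\Phi\Big(z_{j_1},\dots,z_{j_n},\frac{h}{b_{z_{j_1}}\cdots b_{z_{j_n}}}\Big)\Big\rangle
=\int\prod_{i}d\mu(\zeta_i)\,
\Big\langle\det\big[h(\zeta_i)S(\zeta_i,\zeta_j)\overline{h(\zeta_j)}\big]\,\Phi(\zeta_1,\dots,\zeta_n,h)\Big\rangle .
\end{equation}
In particular, Eqs.~(\ref{palm}) and (\ref{one}) give $R_1=\ell(y){\cal K}(z,z)/\pi$, which is Eq.~(\ref{main}) for $n=1$.

Relations of the type (\ref{palm}) fix the conditional law of a point process in a bounded region \cite{NZ}. For the Peres--Vir\'ag process these conditional laws were described by Bufetov \cite{Bu}. We use them to pass from $n=1$ to all $n$. Let $\Lambda$ be a closed rectangle in the upper half-plane, and let $g$ be the function $h$ divided by the factors $b_{z_j}$ of its zeros in $\Lambda$. By the Schwarz lemma $|g|\le1$. In Eq.~(\ref{palmn}) choose $\Phi$ supported on $\zeta_i\in\Lambda$ and on functions with no zeros in $\Lambda$. Only realizations with exactly $n$ zeros in $\Lambda$ then contribute to the left side. It follows that, for given $g$, the probability of finding exactly $n$ zeros at $\zeta_1,\dots,\zeta_n$ is proportional to
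\[
\frac1{n!}\det\big[S_g(\zeta_i,\zeta_j)\big]\prod_id\mu(\zeta_i),\qquad
S_g(z,z')=g(z)S(z,z')\overline{g(z')},
\]
with a coefficient independent of $n$. By Macchi's theorem \cite{Ma}, the correlation functions of such a process with respect to $\mu$ are the determinants of the continuous kernel of the operator ${\cal K}_g=S_g(1+S_g)^{-1}$ on $L^2(\Lambda,\mu)$. Thus
\begin{equation}\label{mix}
R_n(z_1,\dots,z_n)=\prod_i\frac{\ell(y_i)}{\pi}\,\big\langle\det[{\cal K}_g(z_i,z_j)]\big\rangle ,\qquad z_i\in\Lambda .
\end{equation}

It remains to show that ${\cal K}_g\to{\cal K}$ as $\Lambda$ grows to fill the half-plane. Let ${\cal K}_\Lambda=S(1+S)^{-1}$ be the non-random operator corresponding to $g=1$. Since $g$ is analytic and $|g|\le1$, Pick's theorem says that $S-S_g$ is a positive semidefinite kernel. The map $S\mapsto1-(1+S)^{-1}$ preserves the order of operators, so ${\cal K}_\Lambda-{\cal K}_g$ is positive semidefinite too.

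The limit of ${\cal K}_\Lambda$ can be computed. Write $S={\cal RR}^\dagger$, where ${\cal R}$ sends $\chi\in L^2(0,\infty)$ to the restriction of $\int_0^\infty dt\,\chi(t)e^{itz}$ to $\Lambda$. Then ${\cal K}_\Lambda={\cal R}(1+{\cal R}^\dagger{\cal R})^{-1}{\cal R}^\dagger$. By Parseval's identity the quadratic form of ${\cal R}^\dagger{\cal R}$ increases to $\int_0^\infty dt\,m(t)|\chi(t)|^2$, where
\begin{equation}\label{m}
m(t)=2\int_0^\infty dy\,\ell(y)\,e^{-2yt}=\Big(1+\frac1t\Big)^N-1=\frac1{\kappa(t)}-1 .
\end{equation}
When closed non-negative forms increase to a densely defined form, the resolvents of the associated operators converge strongly \cite{Si}. So $(1+{\cal R}^\dagger{\cal R})^{-1}$ tends to multiplication by $\kappa(t)$, and ${\cal K}_\Lambda(z,z')\to{\cal K}(z,z')$ at every pair of points.

On the other hand, Eq.~(\ref{mix}) with $n=1$ and the known value of $R_1$ give $\langle{\cal K}_g(z,z)\rangle={\cal K}(z,z)$ for every $\Lambda$. The non-negative diagonal entries of ${\cal K}_\Lambda-{\cal K}_g$ therefore tend to zero in the mean. By positive semidefiniteness and the Cauchy--Schwarz inequality, so do the off-diagonal entries. All entries of ${\cal K}_g$ are bounded by $(4yy')^{-1/2}$, so we may pass to the limit in Eq.~(\ref{mix}), whose left side does not depend on $\Lambda$. This completes the proof of Eq.~(\ref{main}).

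Comparing Eq.~(\ref{main}) with Eq.~(\ref{palmn}) yields a second exact result, for the moments of the reflection determinant at different complex energies:
\begin{equation}\label{mom}
\Big\langle\prod_{i=1}^n\det r(a_i)\,\overline{\det r(a_i')}\Big\rangle
=\frac{\det[{\cal K}(a_i,a_j')]}{\det[S(a_i,a_j')]} .
\end{equation}
The comparison gives it for $a_i'=a_i$. The general case follows because both sides are analytic in $a_i$ and $\bar a_i'$. For $n=1$ it identifies $c(\Omega)$ in Eq.~(\ref{Kres}) as the correlation function of $\det r$ at two real energies a distance $\Omega$ apart.

We now calculate the time delay correlations. First we verify that the sum (\ref{tau}) accounts for the whole phase of $h$. Factor $h$ into the Blaschke product of its zeros and a zero-free function $h_0$ with $|h_0|\le1$. The average $-\langle\ln|h_0|\rangle$ is non-negative, harmonic and independent of $\varepsilon$, hence linear in $y$. By (\ref{lag}) it is at most $\frac12\langle\ln\det[1+2y(X^\dagger X)^{-1}]\rangle$, which vanishes as $y\to0$ and grows only logarithmically. The average is therefore zero, and $h_0$ is a constant phase.

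Let $m_0(t)$ be the integral (\ref{m}) restricted to $y>y_0$, and put $\Omega=2\omega$. Insert Eq.~(\ref{kernel}) and $\tau_\omega(z)=\int_{-\infty}^\infty dt\,e^{it(\omega-\varepsilon)-y|t|}$ into Eq.~(\ref{Kdef}), with the cutoff $y_0$ in place. The cluster term factorizes into two integrals of the form
\[
\int_{y>y_0}d\mu(z)\,\tau_\omega(z)\,e^{itz-is\bar z}=e^{i(t-s)\omega}\,m_0\big(\max(t,s)\big).
\]
All integrals converge absolutely, and the two terms of Eq.~(\ref{Kdef}) combine into
\begin{equation}\label{K1}
2\int_0^\infty\!dt\int_0^t\!ds\,\kappa(s)\,G(t)\cos\Omega(t-s),\qquad G=m_0-\kappa m_0^2 .
\end{equation}
Integrating by parts in $s$ and then in $t$, we rewrite this as
\begin{equation}\label{K2}
\frac{2}{\Omega^2}\int_0^\infty\!ds\,\kappa'(s)\Big[G(s)+\int_s^\infty\!dt\,G'(t)\cos\Omega(t-s)\Big].
\end{equation}
With $d=m-m_0$ we have $G=(1+d)(1-\kappa-\kappa d)$, and both $d$ and $d'$ tend to zero uniformly as $y_0\to0$. At large $t$ we also have $|G'|\le|m'|+\kappa'm^2=O(t^{-2})$. By dominated convergence we may set $G=1-\kappa$ in the limit. Expression (\ref{K2}) then becomes $\Omega^{-2}\big[1-|\int_0^\infty dt\,\kappa'(t)e^{i\Omega t}|^2\big]$, which is Eq.~(\ref{Kres}).

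The function $K(\omega)$ is positive at all frequencies. At fixed $N$ the limiting forms are
\begin{equation}\label{limits}
\rho(y)\simeq\begin{cases}N/y,& y\to0,\\ N/2y^2,& y\to\infty,\end{cases}
\qquad
K(\omega)\simeq\begin{cases}N\pi/2|\omega|,& \omega\to0,\\ 1/4\omega^2,& \omega\to\infty.\end{cases}
\end{equation}
The exponent $-1.25$ of Ref.~\cite{TF} can thus only be an effective one within the crossover. For narrow resonances ${\cal Y}_2/R_1R_1\simeq4yy'/|z-\bar z'|^2$ at small separations, so they are appreciably correlated only when they overlap. This is why the first term of Eq.~(\ref{Kdef}) suffices as $\omega\to0$. At large $\omega$ that term behaves as $N\ln|\omega|/2\omega^2$, and the cluster function cancels the logarithm.

For a thick wire we let $N\to\infty$ with $\tilde z=Nz$ fixed. Then $\kappa(Ns)\to e^{-1/s}$, and Eq.~(\ref{main}) holds in the variables $\tilde z$ with the replacements
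\begin{equation}\label{thick}
\ell\to\frac{I_1(\sqrt{8\tilde y})}{\sqrt{2\tilde y}},\qquad
{\cal K}\to\frac{2K_1(2\sqrt\lambda)}{\sqrt\lambda},\qquad \lambda=-i(\tilde z-\overline{\tilde z'}),
\end{equation}
where $I_1$ and $K_1$ are modified Bessel functions. The mean density is $I_1(\sqrt{8\tilde y})K_1(\sqrt{8\tilde y})/\pi\tilde y$. It passes from the localized law $\tilde y^{-1}$ to the diffusive law $\tilde y^{-3/2}$, both found in Ref.~\cite{FST}. Equation (\ref{thick}) supplies all higher correlations throughout this crossover.

Known results provide three checks. For $N=1$ we get $\rho(y)=y^{-1}[1-2y\,e^{2y}E_1(2y)]$, with $E_1$ the exponential integral, which is the formula of Ref.~\cite{FM}. For broad resonances the kernel in Eq.~(\ref{main}) tends to $(N/\pi)(4yy')^{(N-1)/2}S(z,z')^{N+1}$, the half-plane form of the kernel of Refs.~\cite{PV,Kr}. Lastly, for $N=1$ and $n=2$ with all points merged, Eq.~(\ref{mom}) gives $\langle|r|^4\rangle=(2+2y)\langle|r|^2\rangle-1$. This also follows by direct integration of (\ref{lag}).

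To summarize, the resonances of a semi-infinite disordered wire form the determinantal process (\ref{main}) for any number of channels. This gives their width distribution, their cluster function and the time delay correlation function (\ref{Kres}) without approximation. The limit $L\to\infty$ was taken first, so the results do not describe the ultranarrow resonances of a finite sample \cite{F1} or their contribution to time delay correlations. Non-ideal contacts are not covered either. Nor are multichannel wires with time-reversal symmetry, because the rank-one factor in Eq.~(\ref{fact}) does not preserve the symmetry of $r$.

\begin{thebibliography}{99}
\bibitem{FS} Y.~V.~Fyodorov and H.-J.~Sommers, J. Math. Phys. {\bf 38}, 1918 (1997).
\bibitem{FK} Y.~V.~Fyodorov and B.~A.~Khoruzhenko, Phys. Rev. Lett. {\bf 83}, 65 (1999).
\bibitem{TF} M.~Titov and Y.~V.~Fyodorov, Phys. Rev. B {\bf 61}, R2444 (2000).
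\bibitem{KS} H.~Kunz and B.~Shapiro, J. Phys. A {\bf 39}, 10155 (2006); Phys. Rev. B {\bf 77}, 054203 (2008); J.~Feinberg, arXiv:0904.1872; E.~Gurevich and B.~Shapiro, Lith. J. Phys. {\bf 52}, 115 (2012).
\bibitem{FM} Y.~V.~Fyodorov and J.~Meibohm, arXiv:2511.13574.
\bibitem{F1} Y.~V.~Fyodorov, arXiv:2608.15562.
\bibitem{FST} Y.~V.~Fyodorov, M.~A.~Skvortsov, and K.~S.~Tikhonov, arXiv:2211.03376.
\bibitem{F2} Y.~V.~Fyodorov, arXiv:2611.21067.
\bibitem{Kl} F.~Klopp, Anal. PDE {\bf 9}, 259 (2016).
\bibitem{Be} C.~W.~J.~Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\bibitem{PV} Y.~Peres and B.~Vir\'ag, Acta Math. {\bf 194}, 1 (2005).
\bibitem{Kr} M.~Krishnapur, Ann. Probab. {\bf 37}, 314 (2009).
\bibitem{Ku} H.~Kunita, {\it Stochastic Flows and Stochastic Differential Equations} (Cambridge University Press, 1990).
\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Funct. Anal. Appl. {\bf 13}, 166 (1979).
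\bibitem{OY} N.~O'Connell and M.~Yor, Stoch. Proc. Appl. {\bf 96}, 285 (2001); D.~A.~Croydon and M.~Sasada, arXiv:2007.06203.
\bibitem{BPB} C.~W.~J.~Beenakker, J.~C.~J.~Paasschens, and P.~W.~Brouwer, Phys. Rev. Lett. {\bf 76}, 1368 (1996); N.~A.~Bruce and J.~T.~Chalker, J. Phys. A {\bf 29}, 3761 (1996).
\bibitem{NZ} X.~X.~Nguyen and H.~Zessin, Math. Nachr. {\bf 88}, 105 (1979); H.-O.~Georgii and H.~J.~Yoo, J. Stat. Phys. {\bf 118}, 55 (2005).
\bibitem{Bu} A.~I.~Bufetov, arXiv:2112.15557.
\bibitem{Ma} O.~Macchi, Adv. Appl. Probab. {\bf 7}, 83 (1975).
\bibitem{Si} B.~Simon, J. Funct. Anal. {\bf 28}, 377 (1978).
\end{thebibliography}

\end{document}
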